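\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The Throughput of Gaussian Random Access\\ Cannot Be Computed to Within Any Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gaussian random access channel of Minero, Franceschetti, and Tse. In this model $m$ senders of equal power split their data into layers without knowing who else is active, and one receiver decodes the layers that the active set allows. If the senders are active independently with a common probability, the maximum expected sum-rate, or throughput, is known to within one bit.

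We show that no such result exists for general activity. First, for every power and every constant $b$, no algorithm computes the throughput of a given activity law to within $b$ bits. Second, as a consequence, the $m$-user capacity region has no computable description with a bounded gap. Third, the throughput lost for lack of frame synchronism is unbounded. The converse holds for arbitrary codes. It uses a dimension-free bound on the entropy of sums to extract nested subspaces from any good code, and then shows that these subspaces contain a quantum coloring of a prescribed graph.
\end{abstract}

\section{Introduction}

A sender in a random access system chooses its code before it knows who else will transmit. Reconciling this uncertainty with a physical model of noise and interference is an old problem~\cite{Gallager}. Minero, Franceschetti, and Tse~\cite{MFT} gave it a Shannon-theoretic form, in which each sender transmits several messages and the receiver decodes a subset of them that depends on the set of active users. For the additive white Gaussian noise random access channel (AWGN-RAC), they found the two-user capacity region to within $\sqrt3/2$ bit. For $m$ users of equal power, active independently with a common probability, they found the throughput to within one bit. They gave only an outer bound on the $m$-user capacity region, and they asked how much is lost when the users are not synchronized.

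The $m$-user region governs performance when activity is correlated, as it is when one event wakes up a group of sensors~\cite{Kalor}. The channel is scalar and memoryless, there is one receiver, and all powers are equal, so one might expect a constant-gap characterization. In this paper we prove that none can be computed, however large the constant. We also prove that asynchronism can cost an arbitrarily large number of bits.

The argument has three steps. First, we build from a graph an activity law with two kinds of states. In the \emph{regular} states the sum capacity is reached if the active users occupy orthogonal subspaces. In the rare \emph{test} states a large crowd is active, and the throughput is high if the crowd occupies few dimensions. Both demands can be met if the graph has a quantum 3-coloring, which is an undecidable property. The subspaces used for this purpose do not commute, so the code is classical but is not a form of time-sharing.

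Next, we prove a converse. Codes need not be Gaussian or linear, and lattice codes can align interference without using subspaces at all. We show that this does not help against a large enough crowd: the entropy of a sum of $k$ independent copies of a codeword grows at least like $\half\log k$ times the rank of an associated error covariance matrix, uniformly in the block length.

Finally, we amplify the gap. With one receiver, placing copies of a system side by side only averages their throughputs. We instead nest $R$ copies of the coloring problem inside one another. The losses due to non-orthogonality add up along the levels, so a code that loses $b$ bits in total loses only $O(b/R)$ at some level.

We now mention related work. Later studies of random access, such as~\cite{Yavas}, concern finite block lengths and other decoding requirements. Alignment of interference in subspaces is familiar from topological interference management~\cite{Jafar}. Undecidability is known for network coding and related entropy problems~\cite{Li,KY}, and entangled games have been used to study the computability of quantum channel capacities~\cite{BMZ}. Our source of hardness is the theorem $\mathrm{MIP}^*=\mathrm{RE}$~\cite{JNVWY}, in the form for graph coloring due to Harris~\cite{Harris} and to Culf and Mastel~\cite{CM}. Constraints on triples of projections appear in~\cite{Ji}.

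The entropy bound uses Stam's method~\cite{Stam}, the Hermite argument of Brown~\cite{Brown} and Barron~\cite{Barron}, and the submodularity of entropies of sums~\cite{KV}. Dimension-free stability estimates for related inequalities are given in~\cite{EM,ELS}, and a discrete relation between dimension and growth of sums is proved in~\cite{GGMT}. The choice of a good level resembles the chain-rule step in parallel repetition~\cite{Raz}. The link between asynchronism and stationary inputs goes back to~\cite{Verdu}.

Section~\ref{sec:model} defines the problem and states the results. Section~\ref{sec:system} constructs the system and gives an inner bound. Section~\ref{sec:outer} gives the outer bound, and Section~\ref{sec:proofs} combines the two. Section~\ref{sec:disc} discusses the scope of the results.

\section{The $m$-user symmetric AWGN-RAC}
\label{sec:model}

\subsection{Problem formulation}

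We use the model of~\cite{MFT}. Fix a power $P>0$. User $i\in\{1,\dots,m\}$ holds finitely many independent uniform messages and maps them to a codeword $X_i\in\Reals^n$ with $|X_i|^2\le nP$. When the set of active users is $A$, the receiver knows $A$ and observes
\[
Y_A=\sum_{i\in A}X_i+Z .
\]
Throughout, $Z$, with or without a subscript, is a standard Gaussian vector independent of everything else.

\begin{defn}
A \emph{message structure} specifies, for each $i\in A$, the set $\mathcal W_i(A)$ of messages of user $i$ to be decoded from $Y_A$. It satisfies $\mathcal W_i(A')\subseteq\mathcal W_i(A)$ for $i\in A\subseteq A'$. Let $r_i(A)$ be the total rate of $\mathcal W_i(A)$. The tuple $\{r_i(A)\}$ is \emph{achievable} if the average error probability can be made to vanish for every $A$ as $n\to\infty$. The \emph{capacity region} $\mathfrak C_m$ is the closure of the set of achievable tuples, over all message structures.
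\end{defn}

\begin{defn}
An \emph{activity law} is a probability distribution $\mu$ on the subsets of $\{1,\dots,m\}$, with rational values, known to all users. Its \emph{throughput} is
\[
T(\mu)=\max_{r\in\mathfrak C_m}\sum_A\mu(A)\rho(A),\qquad \rho(A)=\sum_{i\in A}r_i(A).
\]
The \emph{asynchronous throughput} $T_a(\mu)$ is defined in the same way, except that each codeword is cyclically shifted by its own delay. The delays are independent, uniform on $\{0,\dots,n-1\}$, and known only to the receiver. The error probability is averaged over them.
\end{defn}

Logarithms are natural, and $\C(x)=\half\log(1+x)$. \emph{All entropies and mutual informations are divided by $n$.} For a random vector $X\in\Reals^n$ we write
\[
\|X\|^2=\tfrac1n\E|X|^2,\qquad f(X)=I(X;X+Z).
\]
For square matrices, $\tau$ is the trace divided by the size, $\|B\|_1=\tau|B|$, and $\|B\|_2^2=\tau(B^*B)$. Projections are always orthogonal projections. We let $\rk_\epsilon B$ be the fraction of the eigenvalues of $B\succeq0$ that exceed $\epsilon$.

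\subsection{Main results}

\begin{thm}
\label{thm:main}
Fix any $P>0$ and any $b>0$. No algorithm, given $m$ and an activity law $\mu$, always outputs a rational number within $b$ of $T(\mu)$.
\end{thm}

\begin{cor}
\label{cor:region}
Fix any $P>0$ and any $b>0$. No algorithm, given $m$, always outputs a rational polytope within Hausdorff distance $b$ of $\mathfrak C_m$. This holds both for the Euclidean distance and for the sum-rate distance $\max_A\sum_{i\in A}|r_i(A)-r_i'(A)|$.
\end{cor}

\begin{thm}
\label{thm:async}
For every $P>0$ and every $b>0$ there is an activity law with $T_a(\mu)\le T(\mu)-b$.
\end{thm}

\emph{Remark 1:} Theorem~\ref{thm:main} shows that the one-bit result of~\cite{MFT} cannot be extended to general activity laws. Corollary~\ref{cor:region} shows that their two-user result cannot be extended to all $m$. No restriction is placed on the running time.

\section{A random access system built from a graph}
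\label{sec:system}

\subsection{Quantum colorings}

\begin{defn}
A finite graph $G$ is \emph{quantum colorable} if, for every $\epsilon>0$, there are complex projections $E_{v,a}$ of a common finite size, indexed by the vertices $v$ and the colors $a\in\mathbb Z_3$, such that $\sum_aE_{v,a}=I$ for every $v$, and $\tau(E_{u,a}E_{v,a})\le\epsilon$ for every edge $uv$ and every $a$.
\end{defn}

Every 3-colorable graph is quantum colorable, with projections of size one. We use the following known result.

\begin{thm}[\cite{JNVWY,Harris,CM}]
\label{thm:re}
There is an algorithm that maps each Turing machine to a graph which is quantum colorable if and only if the machine halts.
\end{thm}

It is convenient to restate the coloring constraints. Let $\mathcal Y$ be the set of \emph{labels} $(v,a)$ and $(e,a)$, where $v$ is a vertex, $e$ is an edge, and $a\in\mathbb Z_3$. Let $\mathcal T$ consist of the \emph{triples}
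\[
\{(v,0),(v,1),(v,2)\}\ \text{ for each }v,\qquad
\{(u,a),(v,a),(e,a)\}\ \text{ for each }e=uv\text{ and each }a.
\]

\begin{lem}
\label{lem:triples}
(a) Let $G$ be quantum colorable. For every $\epsilon>0$ there are real projections $\{\Pi_y\}_{y\in\mathcal Y}$ with $|\tau\Pi_y-\frac13|\le\epsilon$, and with $\tau(\Pi_y\Pi_{y'})\le\epsilon$ whenever $y\ne y'$ lie in a common triple.

(b) Suppose that for every $\epsilon>0$ there are projections with $\|\sum_{y\in t}\Pi_y-I\|_2\le\epsilon$ for all $t\in\mathcal T$. Then $G$ is quantum colorable. If these projections can be chosen to commute, then $G$ is 3-colorable.
\end{lem}
\begin{IEEEproof}
See Appendix I.
\end{IEEEproof}

\subsection{The users and the activity law}

Fix an integer $R\ge2$, and consider the tree whose nodes are the words $\nu$ over $\mathcal Y$ of length $|\nu|\le R$. The children of $\nu$ are the words $\nu y$. Leaves are denoted by $\lambda$, and we write $\lambda\ge\nu$ if $\nu$ is a prefix of $\lambda$.

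A random subtree $S$ is grown from the root. Each node $\nu\in S$ with $|\nu|<R$ independently draws a uniform triple $t_\nu\in\mathcal T$, and the three children $\nu y$, $y\in t_\nu$, join $S$. Thus $S$ has $3^i$ nodes at depth $i$. Put
\[
p_\nu=\Pr\{\nu\in S\},\qquad \bar p=\sum_{|\nu|\ge1}p_\nu=3+3^2+\dots+3^R .
\]
For an integer $j>R^2\bar p$, set
\[
g=\lceil 1/P\rceil\,4^{R^3},\qquad Q=gP,\qquad k=2^j,\qquad L=k^3,\qquad w=R^2/j .
\]

Users come in \emph{blocks} of $g$, and the users of a block are always active together. Each leaf $\lambda$ has $L$ \emph{data blocks} $(\lambda,1),\dots,(\lambda,L)$. Each node other than the root has $k$ \emph{probe blocks}. The activity law $\mu=\mu_{G,R,j}$ is the following.
\begin{enumerate}
\item With probability $1-w\bar p$, a \emph{regular state} occurs. Draw $S$ and a uniform $l\in\{1,\dots,L\}$. The active blocks are the $(\lambda,l)$ with $\lambda$ a leaf of $S$.
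\item For each $\nu$ other than the root, with probability $wp_\nu$, a \emph{test of $\nu$} occurs. Draw $l_1,\dots,l_k$ independently and uniformly from $\{1,\dots,L\}$. The active blocks are the probe blocks of $\nu$ and all the $(\lambda,l_i)$ with $\lambda\ge\nu$ and $1\le i\le k$.
\end{enumerate}
This law is rational and can be computed from $(G,R,j)$. Its target throughput is
\begin{equation}
\label{eq:theta}
\theta=(1-w\bar p)\,\C(3^RQ)+w(\bar p-R)\,\C(kQ).
\end{equation}

\subsection{An inner bound}

\begin{prop}
\label{prop:inner}
If $G$ is quantum colorable, then $T(\mu_{G,R,j})\ge\theta$ for all $R$ and $j$.
\end{prop}
\begin{IEEEproof}
Take the projections of Lemma~\ref{lem:triples}(a), and let $o(1)$ refer to $\epsilon\to0$. For $\nu=y_1\cdots y_i$ define
\[
\Pi_\nu=\Pi_{y_1}\otimes\dots\otimes\Pi_{y_i}\otimes I^{\otimes(R-i)} .
\]
Then $\tau\Pi_\nu=3^{-i}+o(1)$, and $\Pi_\lambda\preceq\Pi_\nu$ for $\lambda\ge\nu$.

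Group the channel uses into vectors of the size of these matrices. Each user sends one message with an i.i.d.\ Gaussian vector codebook. A user in $(\lambda,l)$ has covariance $(1-o(1))3^RP\,\Pi_\lambda$. A probe user of $\nu$ has covariance $(1-o(1))P(I-\Pi_\nu)$. The factors $1-o(1)$ are chosen so that the power constraints hold. We apply the standard achievability theorem for the Gaussian vector multiple access channel~\cite{EGK}.

Consider a regular state. Two leaves of $S$ first differ in two labels of a common triple, so $\tau(\Pi_\lambda\Pi_{\lambda'})=o(1)$. For a set $D$ of leaves of $S$, the bounded matrix $F=\sum_{\lambda\in D}\Pi_\lambda$ therefore satisfies $\|F^2-F\|_2=o(1)$. Its spectrum concentrates on $\{0,1\}$, and
\[
\half\tau\log(I+3^RQF)=|D|\,3^{-R}\C(3^RQ)+o(1).
\]
Hence the rate $3^{-R}\C(3^RQ)-o(1)$ per block, shared equally within the block, meets the multiple access constraints for all unions of blocks. By concavity of $\log\det$ it meets them for all sets of users. The sum-rate is $\C(3^RQ)-o(1)$.

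In a test of $\nu$, the receiver applies $I-\Pi_\nu$, which removes all data blocks. It decodes the probe users at sum-rate $(1-3^{-|\nu|})\C(kQ)-o(1)$.

A message decoded in a state $A'$ is also decoded in every subset of $A'$ that contains its sender, since the receiver can simulate the missing users. This defines a message structure. Finally, $\sum_{|\nu|\ge1}p_\nu(1-3^{-|\nu|})=\bar p-R$, which gives~\eqref{eq:theta}.
\end{IEEEproof}

\section{An outer bound}
\label{sec:outer}

\subsection{The entropy of a large crowd}

To a random vector $X$ with $\|X\|<\infty$ we associate the error covariance matrix
\[
\M(X,s)=\E\Cov\bigl(X\mid X+\sqrt s\,Z\bigr),\qquad s>0 .
\]
It satisfies $\tau\M(X,s)\le\|X\|^2$ and $\M(cX,c^2s)=c^2\M(X,s)$. Side information can only reduce an error covariance. It follows that $\M(X,s)$ is nondecreasing in $s$, that it is concave in the law of $X$, and that for independent $X,X'$,
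\begin{equation}
\label{eq:super}
\M(X+X',s+s')\succeq\M(X,s)+\M(X',s').
\end{equation}
For independent $X_i$ and any $N>0$ we also have
\begin{equation}
\label{eq:upper}
f\Bigl(\sum_iX_i\Bigr)\le\half\tau\log\Bigl(I+\sum_i\M(X_i,N)\Bigr)+\sum_i\frac{\|X_i\|^2}{2N}.
\end{equation}
To see this, reveal the vectors $X_i+\sqrt N Z_i$. They carry at most the information in the last term. Given them, the Gaussian maximum entropy bound yields the first term.

Thus $\M$ bounds the rate of a code from above. The next theorem shows that it also bounds from below the interference created by many copies of the code.

\begin{thm}
\label{thm:growth}
For all $Q_0,N_0,\epsilon,\eta>0$ there is a $k_0$ with the following property. Let $n\ge1$, let $X\in\Reals^n$ be centered with $\|X\|^2\le Q_0$, and let $S_k$ be a sum of $k\ge k_0$ independent copies of $X$. Then
\[
f(S_k)\ge\bigl(\rk_\epsilon\M(X,N_0)-\eta\bigr)\,\half\log k .
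\]
\end{thm}
\begin{IEEEproof}
See Appendix II.
\end{IEEEproof}

\emph{Remark 2:} It is essential that $k_0$ does not depend on $n$, because the number of users is fixed before the block length grows. The covariance of $X$ cannot replace $\M$. A code with very few codewords can have a covariance of full rank, although a sum of $k$ of its codewords has almost no entropy.

\subsection{From codes to subspaces}

\begin{defn}
A \emph{configuration} consists of subspaces $V_\nu\subseteq\Reals^n$ and matrices $K_\lambda\succeq0$. The root has the subspace $\Reals^n$, we have $V_{\nu y}\subseteq V_\nu$, the range of $K_\lambda$ lies in $V_\lambda$, and $\tau K_\lambda\le Q$. Put $d_\nu=\dim V_\nu/n$ and $\kappa=\half R^2\log2$, and define the random quantities
\[
K=\sum_{\lambda\in S}K_\lambda,\qquad
\delta=\C(3^RQ)-\half\tau\log(I+K),\qquad
D_i=\sum_{\nu\in S,\,|\nu|=i}d_\nu .
\]
The \emph{cost} of the configuration is
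\begin{equation}
\label{eq:cost}
\E\delta+\kappa\sum_{i=1}^R(\E D_i-1).
\end{equation}
\end{defn}

The first term is the sum-rate lost in the regular states. The second is the price, paid in the tests, of using too many dimensions.

\begin{prop}
\label{prop:codes}
Fix $G$, $R$, and $b$. For all sufficiently large $j$, if $T(\mu_{G,R,j})>\theta-b$, then there is a configuration of cost at most $b+3$. If $T_a(\mu_{G,R,j})>\theta-b$, then there is such a configuration in which the projections onto the $V_\nu$ commute.
\end{prop}
\begin{IEEEproof}
See Appendix III.
\end{IEEEproof}

\subsection{From subspaces to colorings}

\begin{prop}
\label{prop:level}
For every $b>0$ there are constants $c$ and $R_0$ with the following property. If $R\ge R_0$, every configuration of cost at most $b$ has a node $\nu$, with $|\nu|<R$ and $V_\nu\ne\{0\}$, such that the projections $\Pi_y$ onto the $V_{\nu y}$, regarded as operators on $V_\nu$, satisfy
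\[
\frac1{|\mathcal T|}\sum_{t\in\mathcal T}\Bigl\|\sum_{y\in t}\Pi_y-I\Bigr\|_2^2\le\frac cR .
\]
\end{prop}
\begin{IEEEproof}
See Appendix IV.
\end{IEEEproof}

The idea is that the volume spanned by the leaves of $S$ factors over the nodes of $S$. Each node contributes the Gram determinant of its three children. If the total loss of volume is bounded, some node has nearly orthogonal children.

\section{Proofs of the main results}
\label{sec:proofs}

Suppose that $G$ is not quantum colorable, and let $b>0$. By Lemma~\ref{lem:triples}(b), there is an $\epsilon_0>0$ such that no family of projections satisfies all triples to within $\epsilon_0$. Take $c$ and $R_0$ from Proposition~\ref{prop:level} for the cost $b+3$, and choose $R\ge R_0$ with $c|\mathcal T|/R<\epsilon_0^2$. Then no configuration has cost at most $b+3$. Proposition~\ref{prop:codes} gives
\begin{equation}
\label{eq:no}
T(\mu_{G,R,j})\le\theta-b\quad\text{for some }R\text{ and }j .
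\end{equation}
The same argument with commuting projections shows that, if $G$ is not 3-colorable, then~\eqref{eq:no} holds with $T_a$ in place of $T$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Suppose that an algorithm computes $\hat T$ with $|\hat T-T|\le b$. We may take $b$ to be an integer. We can also compute $\hat\theta$ with $|\hat\theta-\theta|\le1$, by replacing $P$ in $Q=gP$ with a fixed rational number close to it.

Given a Turing machine, form the graph $G$ of Theorem~\ref{thm:re}. Run through all admissible pairs $(R,j)$, and stop when $\hat T(\mu_{G,R,j})<\hat\theta-b-1$. If the machine halts, this search never stops, by Proposition~\ref{prop:inner}. If the machine does not halt, the search stops, by~\eqref{eq:no} with $2b+3$ in place of $b$. Running the search alongside the machine decides the halting problem, which is impossible.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:region}]
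The objective defining $T(\mu)$ is $1$-Lipschitz for the sum-rate distance. Maximizing it over the polytope would therefore give $T(\mu)$ to within $b$.

For the Euclidean distance, let $\mu'$ be the uniform mixture of $m$ copies of $\mu$ on disjoint sets of users. The copies are never active together, so $T(\mu')=T(\mu)$. The coefficient vector of the objective for $\mu'$ has squared norm $m\sum_A|A|(\mu(A)/m)^2\le1$. A polytope within $b$ of $\mathfrak C_{m^2}$ would again give $T(\mu)$ to within $b$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:async}]
Ordinary 3-colorability is decidable and implies quantum colorability. By Theorem~\ref{thm:re}, some graph is therefore quantum colorable but not 3-colorable. For this graph and suitable $(R,j)$, we have $T\ge\theta$ and $T_a\le\theta-b$.
\end{IEEEproof}

\section{Discussion and practical considerations}
\label{sec:disc}

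The difficulty of the problem comes entirely from the senders' ignorance of the active set. If they knew $A$, the throughput would be $\sum_A\mu(A)\C(|A|P)$. The codes of Proposition~\ref{prop:inner} are also simple, since they use one Gaussian layer per user and a linear precoder. What cannot be determined is whether suitable precoders exist, because there is no computable bound on their size. Positive results on random access must therefore use some structure of the activity law, as~\cite{MFT} uses symmetry.

Theorem~\ref{thm:async} shows one thing that synchronism provides. Unsynchronized users can still divide the spectrum among themselves, but frequency bands are commuting subspaces. A common time reference lets them agree on subspaces that do not commute, and this can be worth any number of bits.

Our results have limits. The systems constructed here are extremely large, and we do not show that $\mathfrak C_m$ is uncomputable for one fixed $m$. We rule out a bounded gap in the sum-rate, but not a bounded gap for each user separately. The activity laws are correlated, so the case of independent users with unequal powers, raised in~\cite{MFT}, remains open. So does the cost of asynchronism for independent users.

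\section*{Appendix I: Proof of Lemma~\ref{lem:triples}}

We begin with an elementary fact. For a Hermitian matrix $B$, the spectral projection $\mathbf 1\{B>\half\}$ is a projection nearest to $B$ in $\|\cdot\|_2$, because it minimizes $\tau(\Pi(I-2B))$ over projections $\Pi$.

Let $\Pi_0,\Pi_1$ be projections with $\tau(\Pi_0\Pi_1)\le r$, so that $\|\Pi_0\Pi_1\|_2\le\sqrt r$. The matrix $B=(I-\Pi_0)\Pi_1(I-\Pi_0)$ is within $2\sqrt r$ of $\Pi_1$. Hence $\Pi_1'=\mathbf 1\{B>\half\}$ satisfies
\begin{equation}
\label{eq:round}
\Pi_0\Pi_1'=0,\qquad\|\Pi_1'-\Pi_1\|_2\le4\sqrt r .
\end{equation}

(a) Take projections $E_{v,a}$ with error $r$. We may assume that they are real, by identifying $\mathbb C^d$ with $\Reals^{2d}$. Set $\Pi_{v,a}=\bigoplus_{s\in\mathbb Z_3}E_{v,a+s}$. These projections have normalized trace $\frac13$, sum to $I$ at each vertex, and have overlap at most $r$ along each edge. For $e=uv$, let $\Pi'$ be obtained from the pair $(\Pi_{u,a},\Pi_{v,a})$ as in~\eqref{eq:round}, and set $\Pi_{e,a}=I-\Pi_{u,a}-\Pi'$. All the required conditions hold with error $O(\sqrt r)$.

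(b) If $\|\Pi_0+\Pi_1+\Pi_2-I\|_2\le\epsilon$, then
\[
\tau(\Pi_0\Pi_1)+\tau(\Pi_0\Pi_2)=\tau\bigl(\Pi_0(\Pi_0+\Pi_1+\Pi_2-I)\bigr)\le\epsilon .
\]
Thus all overlaps within a triple are at most $\epsilon$. At each vertex, replace the three projections by $\Pi_0$, $\Pi_1'$, and $I-\Pi_0-\Pi_1'$. These sum to $I$ and are within $O(\sqrt\epsilon)$ of the original ones. The overlaps along the edges are then $O(\sqrt\epsilon)$, so $G$ is quantum colorable.

If the original projections commute, so do the new ones. Each vector of a common orthonormal eigenbasis then defines a coloring of $G$. The average number of monochromatic edges is $O(\sqrt\epsilon)$, which is less than one for small $\epsilon$. Hence one of these colorings is proper.

\section*{Appendix II: Proof of Theorem~\ref{thm:growth}}

We first show that a vector which gains little entropy under one step of the central limit theorem carries about as much information as a Gaussian vector with covariance $\M$.

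\begin{lem}
\label{lem:double}
Let $X_1,X_2$ be independent copies of $X$, where $\|X\|<\infty$, and put $\Delta=f((X_1+X_2)/\sqrt2)-f(X)$. Then $\Delta\ge0$, and for every $N=2^u$ with $u\ge1$ an integer,
\[
\half\tau\log\bigl(I+\M(X,N)\bigr)\le f(X)+\frac1{2N}+16N^3\Delta .
\]
\end{lem}
\begin{IEEEproof}
For $s>0$ let $Y_i=X_i+\sqrt s\,Z_i$ and $a_i=\E[Z_i\mid Y_i]$, and put
\[
J(s)=\E[a_ia_i^T]=\E[a_iZ_i^T].
\]
The Fisher information matrix of $Y_i$ is $J(s)/s$. We have $0\prec J(s)\preceq I$ and $\M(X,s)=s(I-J(s))$. We use two standard facts:
\begin{equation}
\label{eq:facts}
f(X)=\half\int_1^\infty\tau\bigl(I-J(s)\bigr)\frac{ds}s,\qquad
I(X_1;Y_1)\ge-\half\tau\log J(s).
\end{equation}
The first is the I-MMSE formula~\cite{GSV}. The second follows by applying Stam's isoperimetric inequality~\cite{Stam,DCT} to $(J(s)/s)^{1/2}Y_1$. That inequality says that a vector whose Fisher information matrix is $I$ has entropy at least $\half\log2\pi e$.

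Let
\[
F=\E[Z_1+Z_2\mid Y_1+Y_2]=\E[a_1+a_2\mid Y_1+Y_2],\qquad e(s)=\|a_1+a_2-F\| .
\]
Then $e(s)^2=2\tau J(s)-\|F\|^2$. Applying the first part of~\eqref{eq:facts} to $X$ and to $(X_1+X_2)/\sqrt2$ gives
\begin{equation}
\label{eq:delta}
\Delta=\frac14\int_1^\infty e(s)^2\,\frac{ds}s\ge0 .
\end{equation}

\emph{Step 1: the estimate is nearly linear in the noise.} Fix $s$, and write $J=J(s)$, $e=e(s)$, and $W=(Z_1+Z_2)/\sqrt2$. Let $\phi(Z_i)=\E[a_i\mid Z_i]$. Since $\E[F\mid Z_1,Z_2]$ is a function of $W$, the vector $\phi(Z_1)+\phi(Z_2)$ is within $e$ of a function of $W$.

Expand $\phi=\sum_{q\ge1}\phi_q$ into Hermite components of degree $q$. Here $\phi_1(z)=Jz$, and Mehler's formula gives $\E[\phi_q(Z_i)\mid W]=2^{-q/2}\phi_q(W)$. Therefore
\begin{equation}
\label{eq:linear}
e^2\ge\sum_{q\ge1}(2-4\cdot2^{-q})\|\phi_q(Z_2)\|^2\ge\|\phi(Z_2)-JZ_2\|^2 .
\end{equation}

\emph{Step 2: doubling the noise.} Let $Y'=Y_1+\sqrt s\,Z_2=X_1+\sqrt{2s}\,W$, and let $a'=\E[W\mid Y']$, whose covariance is $J(2s)$. Now $\E[F\mid Y_1,Z_2]$ is a function of $Y'$, while $\E[a_1+a_2\mid Y_1,Z_2]=a_1+\phi(Z_2)$. By~\eqref{eq:linear}, the vector $a_1+JZ_2$ is within $2e$ of a function of $Y'$. Hence
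\[
v=\sqrt2\,(I+J)^{-1}(a_1+JZ_2)
\]
is within $2\sqrt2\,e$ of a function of $Y'$.

By the tower property and symmetry, $\E[a_1\mid Y']=\E[Z_1\mid Y']=\E[Z_2\mid Y']=a'/\sqrt2$. Thus $\E[v\mid Y']=a'$. The covariance of $v$ is $\Phi(J)$, where $\Phi(x)=2x/(1+x)$. It follows that $\Phi(J(s))-J(2s)$ is the covariance of $v-a'$, and so
\begin{equation}
\label{eq:onestep}
\Phi(J(s))-J(2s)\succeq0,\qquad\tau\bigl(\Phi(J(s))-J(2s)\bigr)\le8e(s)^2 .
\end{equation}

\emph{Step 3: iteration.} The intervals $2^i[1,1+1/N]$, $0\le i<u$, do not overlap, and $\log(1+1/N)\ge1/(2N)$. By~\eqref{eq:delta}, there is an $s\in[1,1+1/N]$ with $\sum_{i<u}e(2^is)^2\le8N\Delta$. Write $J=J(s)$.

The function $\Phi$ is operator monotone. Since $\Phi'\le2$, comparing ordered eigenvalues shows that $\tau(\Phi(B)-\Phi(B'))\le2\tau(B-B')$ for $B\succeq B'\succeq0$. Let $\Phi^u$ be the $u$th iterate of $\Phi$. Applying~\eqref{eq:onestep} $u$ times, we find that $D=\Phi^u(J)-J(Ns)$ satisfies
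\[
D\succeq0,\qquad\tau D\le8\cdot2^{u-1}\cdot8N\Delta=32N^2\Delta .
\]
For $0<x\le1$ we have $1/\Phi^u(x)-1=(1/x-1)/N$, so $N(1-\Phi^u(x))\le1/x-1$. Consequently,
\[
I+\M(X,N)\preceq I+Ns\bigl(I-J(Ns)\bigr)\preceq s\,(J^{-1}+ND).
\]
Because $J^{-1}\succeq I$, this gives
\[
\tau\log\bigl(I+\M(X,N)\bigr)\le\log s-\tau\log J+N\tau D .
\]
Finally, $\log s\le1/N$, and $-\half\tau\log J\le I(X_1;Y_1)\le f(X)$ by~\eqref{eq:facts}.
\end{IEEEproof}

We now prove the theorem. Let $K=\M(X,N_0)$ and $\alpha=\rk_\epsilon K$. Choose a power of two $\Lambda\ge2$, depending only on $Q_0$, $\epsilon$, and $\eta$, such that
\begin{equation}
\label{eq:Lambda}
\half\alpha'\log(1+\Lambda\epsilon)-1-\C(Q_0)\ge(\alpha'-\eta/2)\,\half\log\Lambda
\qquad\text{for all }\alpha'\in[0,1].
\end{equation}
Choose a power of two $N\ge\max(2,\Lambda N_0)$, and put $i_0=\lceil32N^3\C(\Lambda Q_0)\rceil$.

Consider $\tilde X_i=\sqrt{\Lambda/2^i}\,S_{2^i}$. By Lemma~\ref{lem:double}, $f(\tilde X_i)$ is nondecreasing in $i$. It lies in $[0,\C(\Lambda Q_0)]$, so one of its first $i_0$ increments is at most $1/(32N^3)$. By~\eqref{eq:super}, $\M(\tilde X_i,N)\succeq\Lambda K$ for every $i$. Applying the lemma at the small increment yields
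\begin{equation}
\label{eq:clt}
f(\tilde X_i)\ge\half\tau\log(I+\Lambda K)-1\qquad\text{for all }i\ge i_0 .
\end{equation}

Let $k=2^i\ge2^{i_0}\Lambda$ and $\sigma=k/\Lambda$, and write $S_k=S_\sigma+S'$ with $S'$ independent of $S_\sigma$. Adding noise reduces mutual information, so
\begin{align*}
f(S_k)-f(S_\sigma)&=I(S';S_k+Z)\ge I(S';S_k+\sqrt\sigma\,Z)\\
&=f(\tilde X_i)-f(S_\sigma/\sqrt\sigma)\ge(\alpha-\eta/2)\,\half\log\Lambda .
\end{align*}
The last step uses~\eqref{eq:clt}, \eqref{eq:Lambda}, and $f(S_\sigma/\sqrt\sigma)\le\C(Q_0)$.

We may assume that $\alpha>\eta$. Sum the last inequality over $k=2^{i_0}\Lambda,\,2^{i_0}\Lambda^2,\dots$, and use the fact that $f(S_k)$ is nondecreasing in $k$. For all $k$ we obtain
\[
f(S_k)\ge(\alpha-\eta/2)\,\half\log\bigl(k/(2^{i_0}\Lambda)\bigr).
\]
Neither $i_0$ nor $\Lambda$ depends on $n$ or on $X$, and the theorem follows.

\section*{Appendix III: Proof of Proposition~\ref{prop:codes}}

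Let $M=|\mathcal Y|^R$ be the number of leaves. Set $N=3^RQ$ and $\eta=1/(2\kappa\bar p)$, and choose $\epsilon>0$ with $3^RR\sqrt{\epsilon Q}\le1$. None of these constants depends on $j$.

Take an achievable tuple whose expected sum-rate exceeds $\theta-b$, together with a sequence of codes achieving it. Here $o(1)$ refers to $n\to\infty$ with the system fixed. We use only three properties of the codes:
\begin{itemize}
\item the pairs (messages, input) of different users are independent;
\item every input satisfies $\|X_i\|^2\le P$;
\item the messages $U$ decoded in state $A$ satisfy $H(U\mid Y_A)=o(1)$, by Fano's inequality.
\end{itemize}
We may subtract from each input its mean. Let $X_{\lambda,l}$ be the sum of the inputs of block $(\lambda,l)$, so that $\|X_{\lambda,l}\|^2\le Q$. Define
\[
B_\lambda=\frac1L\sum_{l=1}^L\M(X_{\lambda,l},N),\qquad
B_\nu=\sum_{\lambda\ge\nu}B_\lambda,\qquad
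\alpha_\nu=\rk_\epsilon B_\nu .
\]

\emph{Step 1: regular states.} In a regular state, $\rho\le f(\sum_{\lambda\in S}X_{\lambda,l})+o(1)$. Apply~\eqref{eq:upper}, and average over $l$ using the concavity of $\log\det$. For each $S$ we get
\begin{equation}
\label{eq:regular}
\E_l\,\rho\le\half\tau\log\Bigl(I+\sum_{\lambda\in S}B_\lambda\Bigr)+\half+o(1).
\end{equation}

\emph{Step 2: tests.} Fix $\nu$, and put $X^{(l)}=\sum_{\lambda\ge\nu}X_{\lambda,l}$. In a test of $\nu$ the total power is at most $(M+1)kQ$. With $c_k=\C((M+1)kQ)$, we have $h(Y_A)-h(Z)\le c_k$, and hence $\rho\le c_k+o(1)$.

Suppose first that $l_1,\dots,l_k$ are distinct. Let $U$ be the set of decoded messages, and let $U_i$ be the part of $U$ sent by the data blocks with index $l_i$. For $\mathcal I\subseteq\{1,\dots,k\}$, conditioning on the inputs of all the other blocks gives
\[
h(Y_A\mid U)\ge h\Bigl(\sum_{i\in\mathcal I}X^{(l_i)}+Z\Bigm|(U_i)_{i\in\mathcal I}\Bigr)
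\ge h\Bigl(\sum_{i\in\mathcal I}X^{(l_i)}+Z\Bigr)-\sum_{i\in\mathcal I}H(U_i).
\]
Choose $\mathcal I$ uniformly among the sets of size $k'=\lfloor k/c_k\rfloor$. Since $\sum_iH(U_i)\le c_k+o(1)$, the last sum has mean at most $1+o(1)$. From $\rho\le h(Y_A)-h(Y_A\mid U)+o(1)$ we obtain
\begin{equation}
\label{eq:test1}
\rho\le c_k+1-\E_{\mathcal I}\,f\Bigl(\sum_{i\in\mathcal I}X^{(l_i)}\Bigr)+o(1).
\end{equation}
If some indices coincide, read the sum in~\eqref{eq:test1} as a sum of independent copies. Its value of $f$ is at most $c_k$, so~\eqref{eq:test1} holds after adding $c_k$ to the right side. This case has probability at most $k^2/L=1/k$, and $c_k/k\le1$ for large $j$.

Now let $X=X^{(l)}$ with $l$ uniform, and let $S_{k'}$ be a sum of $k'$ independent copies of $X$. Revealing their indices reduces $f(S_{k'})$ by at most $(k'\log L)/n=o(1)$. Averaging~\eqref{eq:test1} over $l_1,\dots,l_k$ therefore gives
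\[
\E\rho\le c_k+2-f(S_{k'})+o(1).
\]
The vector $X$ is centered, and $\|X\|^2\le MQ$. By~\eqref{eq:super} and the monotonicity and concavity of $\M$, we have $\M(X,MN)\succeq B_\nu$. Theorem~\ref{thm:growth} thus gives $f(S_{k'})\ge(\alpha_\nu-\eta/2)\half\log k'$ once $j$ exceeds a bound that does not depend on the code. Also, $c_k=\half\log k+O(1)$ and $\log k'=\log k-O(\log\log k)$. For large $j$ we conclude that
\begin{equation}
\label{eq:test}
\E\rho\le(1-\alpha_\nu+\eta)\,\half\log k+o(1).
\end{equation}

\emph{Step 3: combining the states.} Note that $w\cdot\half\log k=\kappa$. By~\eqref{eq:theta}, for large $j$,
\[
\theta\ge\C(3^RQ)+\kappa(\bar p-R)-\half .
\]
Average~\eqref{eq:regular} and~\eqref{eq:test} with their probabilities, and use $\kappa\bar p\eta=\half$. For large $n$ we obtain
\begin{equation}
\label{eq:combined}
\C(3^RQ)-\E\,\half\tau\log\Bigl(I+\sum_{\lambda\in S}B_\lambda\Bigr)
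+\kappa\Bigl(\sum_{|\nu|\ge1}p_\nu\alpha_\nu-R\Bigr)\le b+2 .
\end{equation}

\emph{Step 4: nested subspaces.} Let $E_\nu=\mathbf 1\{B_\nu>\epsilon\}$. If $\nu$ has the nonempty prefixes $\nu_1,\dots,\nu_i=\nu$, set $O_\nu=E_{\nu_1}\cdots E_{\nu_i}$. Let $V_\nu$ be the range of $O_\nu$, and let $K_\lambda=O_\lambda B_\lambda O_\lambda^T$. This is a configuration, and $d_\nu\le\alpha_\nu$.

For $\lambda\ge\nu$ we have $B_\lambda\preceq B_\nu$, so $\|(I-E_\nu)B_\lambda^{1/2}\|_2\le\sqrt\epsilon$. Telescoping gives $\|(O_\lambda-I)B_\lambda^{1/2}\|_2\le R\sqrt\epsilon$. By the Cauchy--Schwarz inequality,
\[
\|K_\lambda-B_\lambda\|_1\le2R\sqrt{\epsilon Q}.
\]
The function $\tau\log(I+\cdot)$ is $1$-Lipschitz for $\|\cdot\|_1$ on positive semidefinite matrices. Replacing $B_\lambda$ by $K_\lambda$ therefore changes the left side of~\eqref{eq:combined} by at most $3^RR\sqrt{\epsilon Q}\le1$. Since $\sum_{|\nu|\ge1}p_\nu d_\nu=\sum_{i=1}^R\E D_i$, the cost is at most $b+3$.

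\emph{Step 5: the asynchronous case.} Regard the randomly shifted codeword as the input of each user. The delays have total entropy $(m\log n)/n=o(1)$, so the three properties listed above still hold. The law of every input is now invariant under cyclic shifts. Hence every $\M(X_{\lambda,l},N)$ is circulant, and so are the $B_\nu$ and the $E_\nu$. Circulant matrices commute. Thus $O_\nu$ is the projection onto $V_\nu$, and all these projections commute.

\section*{Appendix IV: Proof of Proposition~\ref{prop:level}}

Since $Q\ge4^{R^3}$, we have $\C(3^RQ)\ge2R\kappa$ and $3^RQ\ge R^R$. Note that $D_0=1$. Also $\delta\ge0$, because $\tau K\le3^RQ$.

\emph{Step 1: the dimensions add up to about one.} Let $\varrho$ be the rank of $K$ divided by $n$, so that $\varrho\le\min(1,D_i)$ for every $i$. By concavity of the logarithm,
\[
\half\tau\log(I+K)\le\varrho\,\C(3^RQ/\varrho)\le\varrho\,\C(3^RQ)+1 .
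\]
Hence $2R\kappa(1-\varrho)\le\delta+1$, and
\[
\delta+\kappa\sum_{i=1}^R(D_i-1)\ge\frac{\delta-1}2+\kappa\sum_{i=1}^R(D_i-\varrho).
\]
The left side has mean at most $b$. It follows that $\E\delta\le2b+1$, that $\kappa\sum_i\E(D_i-\varrho)\le b+\half$, and that $R\kappa\,\E(1-\varrho)\le b+1$. Therefore
\begin{equation}
\label{eq:dims}
\E\delta\le2b+1,\qquad\sum_{i=1}^R\E|D_i-1|\le\frac{2b+2}\kappa .
\end{equation}

\emph{Step 2: a chain rule for volumes.} Fix $S$, and put $s_i=R^{i-R}$. For $\nu\in S$ at depth $i$, define
\[
H_\nu=\frac1{3^RQ}\sum_{\lambda\in S,\,\lambda\ge\nu}K_\lambda,\qquad
\Psi_\nu=\frac1n\log\det\nolimits_{V_\nu}(s_iI+H_\nu),
\]
where the determinant is taken on $V_\nu$. At the root, $s_0\ge1/(3^RQ)$ gives $\Psi_\emptyset\ge-2\delta$. At the leaves, $s_R=1$ gives $\sum_{\lambda\in S}\Psi_\lambda\le\sum_{\lambda\in S}\tau H_\lambda\le1$.

Let $\nu\in S$ have depth $i<R$, and index its children in $S$ by $a=1,2,3$. Let the columns of $O_a$ be an orthonormal basis of the subspace $V_a$ of child $a$, and put
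\[
O=[O_1\ O_2\ O_3],\qquad\Gamma=O^TO,\qquad H=\bigoplus_aO_a^TH_aO_a,\qquad d'_\nu=d_1+d_2+d_3 .
\]
Then $H_\nu=OHO^T$. With $\Gamma'=\Gamma+I/R$, we have $\Gamma'^{-1}\preceq RI$, and so
\begin{align*}
\det(I+H_\nu/s_i)&=\det(I+H^{1/2}\Gamma H^{1/2}/s_i)\\
&\le\det(I+H^{1/2}\Gamma'H^{1/2}/s_i)\\
&=\det\Gamma'\cdot\det(\Gamma'^{-1}+H/s_i)\le\det\Gamma'\cdot\det(RI+H/s_i).
\end{align*}
Since $Rs_i=s_{i+1}$, this says that
\begin{equation}
\label{eq:chain}
\Psi_\nu\le\sum_a\Psi_a+(d_\nu-d'_\nu)\log s_i+\frac1n\log\det\Gamma' .
\end{equation}

Let $\Pi_a=O_aO_a^T$ and $q_\nu=\sum_{a\ne a'}\tau(\Pi_a\Pi_{a'})$. The diagonal blocks of $\Gamma$ are identity matrices. Thus $\operatorname{tr}(\Gamma-I)=0$ and $\operatorname{tr}(\Gamma-I)^2=nq_\nu$. The eigenvalues of $\Gamma'$ lie in $(0,4]$, where $\log x\le x-1-(x-1)^2/8$. It follows that
\[
\frac1n\log\det\Gamma'\le\frac{d'_\nu}R-\frac{q_\nu}8 .
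\]
Summing~\eqref{eq:chain} over the nodes of $S$ of depth less than $R$, we obtain
\[
\frac18\sum_\nu q_\nu\le2\delta+1+R\log R\sum_{i=0}^{R-1}|D_i-D_{i+1}|+\frac1R\sum_{i=1}^RD_i .
\]
Take expectations, and use~\eqref{eq:dims} and $\kappa=\half R^2\log2$. For $R$ larger than some $R_0$ that depends only on $b$,
\begin{equation}
\label{eq:overlap}
\E\sum_\nu q_\nu\le8(4b+5),\qquad\sum_{i=0}^{R-1}\E D_i\ge\frac R2 .
\end{equation}

\emph{Step 3: choosing the node.} Let $\Pi_\nu$ be the projection of $\Reals^n$ onto $V_\nu$. Since $V_a\subseteq V_\nu$,
\[
\Bigl\|\sum_a\Pi_a-\Pi_\nu\Bigr\|_2^2=q_\nu+d_\nu-d'_\nu .
\]
Summed over the nodes of $S$ of depth less than $R$, the terms $d_\nu-d'_\nu$ give $1-D_R\le1$. The triple $t_\nu$ is uniform and independent of the event $\nu\in S$. Hence~\eqref{eq:overlap} yields
\[
\sum_{|\nu|<R}p_\nu\,\frac1{|\mathcal T|}\sum_{t\in\mathcal T}\Bigl\|\sum_{y\in t}\Pi_{\nu y}-\Pi_\nu\Bigr\|_2^2\le32b+41,
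\qquad\sum_{|\nu|<R}p_\nu d_\nu\ge\frac R2 .
\]
Some node with $d_\nu>0$ therefore has inner average at most $(64b+82)d_\nu/R$. Restricting to $V_\nu$ divides the squared norm by $d_\nu$. This proves the proposition with $c=64b+82$.

\begin{thebibliography}{99}
\bibitem{Gallager} R. G. Gallager, ``A perspective on multiaccess channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 31, 1985.
\bibitem{MFT} P. Minero, M. Franceschetti, and D. N. C. Tse, ``Random access: An information-theoretic perspective,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012; arXiv:0912.3264.
\bibitem{Kalor} A. E. Kal{\o}r, O. A. Hanna, and P. Popovski, ``Random access schemes in wireless systems with correlated user activity,'' in \emph{Proc. IEEE SPAWC}, 2018.
\bibitem{Yavas} R. C. Yavas, V. Kostina, and M. Effros, ``Gaussian multiple and random access in the finite blocklength regime,'' arXiv:2001.03867.
\bibitem{Jafar} S. A. Jafar, ``Topological interference management through index coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
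\bibitem{Li} C. T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' arXiv:2205.11461.
\bibitem{KY} L. K\"uhne and G. Yashfe, ``On entropic and almost multilinear representability of matroids,'' arXiv:2206.03465.
\bibitem{BMZ} A. Bhattacharyya, A. Mehta, and Y. Zhao, ``On the undecidability of quantum channel capacities,'' arXiv:2601.22471.
\bibitem{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright, and H. Yuen, ``$\mathrm{MIP}^*=\mathrm{RE}$,'' arXiv:2001.04383.
\bibitem{Harris} S. J. Harris, ``Universality of graph homomorphism games and the quantum coloring problem,'' arXiv:2305.18116.
\bibitem{CM} E. Culf and K. Mastel, ``RE-completeness of entangled constraint satisfaction problems,'' arXiv:2410.21223.
\bibitem{Ji} Z. Ji, ``Binary constraint system games and locally commutative reductions,'' arXiv:1310.3794.
\bibitem{Stam} A. J. Stam, ``Some inequalities satisfied by the quantities of information of Fisher and Shannon,'' \emph{Inf. Control}, vol. 2, 1959.
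\bibitem{Brown} L. D. Brown, ``A proof of the central limit theorem motivated by the Cram\'er--Rao inequality,'' in \emph{Statistics and Probability: Essays in Honor of C. R. Rao}, North-Holland, 1982.
\bibitem{Barron} A. R. Barron, ``Entropy and the central limit theorem,'' \emph{Ann. Probab.}, vol. 14, 1986.
\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, ``Random walks on discrete groups: Boundary and entropy,'' \emph{Ann. Probab.}, vol. 11, 1983.
\bibitem{EM} R. Eldan and D. Mikulincer, ``Stability of the Shannon--Stam inequality via the F\"ollmer process,'' arXiv:1903.07140.
\bibitem{ELS} R. Eldan, J. Lehec, and Y. Shenfeld, ``Stability of the logarithmic Sobolev inequality via the F\"ollmer process,'' arXiv:1903.04522.
\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners, and T. Tao, ``On a conjecture of Marton,'' arXiv:2311.05762.
\bibitem{Raz} R. Raz, ``A parallel repetition theorem,'' \emph{SIAM J. Comput.}, vol. 27, 1998.
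\bibitem{Verdu} S. Verd\'u, ``Multiple-access channels with memory with and without frame synchronism,'' \emph{IEEE Trans. Inf. Theory}, vol. 35, 1989.
\bibitem{EGK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\bibitem{GSV} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{DCT} A. Dembo, T. M. Cover, and J. A. Thomas, ``Information theoretic inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 37, 1991.
\end{thebibliography}

\end{document}
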